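\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\fp}{\operatorname{f.p.}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dagg}{^{\dagger}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dBL}{d_{\mathrm{BL}}}

\begin{document}

\title{Smallest Eigenvalue in the Wishart Model with Arbitrary Correlations and Finite Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Exact results for the smallest eigenvalue of a correlated Wishart matrix rely on Gaussian statistics. We prove that, for a fixed difference of the matrix dimensions, the Gaussian distribution of this eigenvalue is asymptotically valid for every centered entry law of finite variance, uniformly over all correlation matrices. Already in the uncorrelated case, this removes the high-moment assumption from the universality theorem of Tao and Vu. We also compute the Gaussian distribution in the remaining case of real matrices with even rectangularity, as a single integral over a Pfaffian. Finally, we determine all limits on the microscopic scale and give a necessary and sufficient condition for the correlations to drop out.
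\end{abstract}

\maketitle

Sample correlation matrices are the basic tool for finding dependences among time series, in fields ranging from wireless communication to finance. Their fluctuations are commonly modeled by the Gaussian Wishart ensemble~\cite{Muirhead}. Measured data, however, often have heavy tails, and their correlations can be close to degenerate. We therefore consider $p$ time series of $n\ge p$ steps which form the rows of
\begin{equation}
W=TZ,\qquad TT\dagg=C .
\end{equation}
The entries of the $p\times n$ matrix $Z$ are independent copies of a random variable $\xi$, of which we assume only
\begin{equation}
\EE\,\xi=0,\qquad \EE|\xi|^2=1 .
\label{xi}
\end{equation}
We put $\beta=1$ if $\xi$ is real, and $\beta=2$ if $\xi$ is complex with $|\EE\xi^2|<1$. The remaining case $|\EE\xi^2|=1$ is a real variable times a constant phase. The invertible $p\times p$ matrix $T$ is deterministic, and real if $\beta=1$. The correlation matrix $C$ is thus an arbitrary positive definite matrix. Its eigenvalues $\Lambda_1\le\dots\le\Lambda_p$ form the diagonal matrix $\Lambda$. We write
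\begin{equation}
\nu=n-p,\qquad \gamma=\frac{\beta}{2}(\nu+1)-1 .
\end{equation}

Let $x_1\le\dots\le x_p$ be the eigenvalues of $WW\dagg$. The smallest one controls the stability of any procedure that inverts the sample matrix. We denote by $E^{(\beta)}_p(t)$ the gap probability $\PP(x_1\ge t)$ for \emph{standard Gaussian} $\xi$. Wirtz and Guhr~\cite{WG1,WG2} computed it for integer $\gamma$. They also found that $C$ drops out on the microscopic scale $t=u/(4\tr\Lambda^{-1})$ if the $\Lambda_l$ are of order one, apart from a few large ones. Hachem, Hardy and Najim~\cite{HHN} proved the Bessel limit and its first correction for complex Gaussian entries and spectra bounded away from zero and infinity. For non-Gaussian entries and $C=1$, Tao and Vu~\cite{TV} proved that the Gaussian limit~\cite{Edelman} persists if a sufficiently high moment is finite (and $\EE\xi^2=0$ for $\beta=2$). Under finite variance alone, the order of magnitude of $x_1$ is known~\cite{RT,FP} but, to our knowledge, not its limit law. Stable entries, which have a different scale, were treated in Ref.~\cite{Louvaris}. For general $C$ and $\nu=0$, Letwin and Polavarapu~\cite{LP} bounded the lower tail of $x_1$. H\"aggblom~\cite{Haggblom} found the asymptotics of that tail for symmetric subgaussian $\xi$, at thresholds which lie below the microscopic scale by a power of $p$.

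This paper makes three contributions. We first compute $E_p^{(1)}(t)$ for half-integer $\gamma$ (Theorem~\ref{exact}). We then classify the microscopic limits for arbitrary $C$ (Theorem~\ref{limits}). The third and main result is that neither Gaussianity nor any moment beyond the variance is needed. To state it, let
\begin{equation}
\theta_l=\frac{1}{\Lambda_l\tr\Lambda^{-1}},\qquad \mu_j=\frac{1}{x_j\tr\Lambda^{-1}},\qquad B=\frac{T^{-1}}{\|T^{-1}\|_2}.
\end{equation}
Here $\|\cdot\|_2$ is the Hilbert--Schmidt or $\ell^2$ norm, while $\|\cdot\|$ will be the Euclidean or operator norm. By the spectrum of a nonnegative matrix we mean its eigenvalues in decreasing order, padded with zeros. Thus $\theta$ is the spectrum of $BB\dagg$, and $\mu$ is that of $B\dagg(ZZ\dagg)^{-1}B$. We set $\mu=0$ if $ZZ\dagg$ is singular. Let $\mathcal L_\nu(\theta)$ be the law of $\mu$ for standard Gaussian entries, and let $\dBL$ be the bounded Lipschitz distance between laws on $\ell^2$.

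\begin{theorem}\label{main}
Fix $\nu\ge0$ and any $\xi$ satisfying Eq.~\eqref{xi}. As $p\to\infty$,
\begin{equation}
\sup_T\,\sup_{t>0}\big|\PP(x_1\ge t)-E^{(\beta)}_p(t)\big|\to0,
\qquad
\sup_T\,\dBL\big(\mathrm{law}(\mu),\mathcal L_\nu(\theta)\big)\to0 .
\label{mainlimit}
\end{equation}
\end{theorem}

At the end we show that, in this generality, $\nu$ cannot be allowed to grow at any rate.

We start with the Gaussian gap probability. Throughout, $\Gamma$ denotes a standard Gaussian matrix. Define
\begin{equation}
\chi(z)=\prod_{l=1}^p\Big(1+\frac{t}{\Lambda_lz}\Big),\qquad w(z)=z^{-2\gamma}e^{z}\chi(z),
\end{equation}
and, with all contours on the unit circle,
\begin{equation}
\Pf_m[f]=\operatorname{pf}\Big[(j-i)\oint\frac{\dd z}{2\pi\imath}\,z^{i+j-3}f(z)\Big]_{i,j=1}^{2m}
=\frac1{m!}\oint\prod_{a=1}^m\frac{f(z_a)\,\dd z_a}{2\pi\imath}\prod_{a<a'}(z_a-z_{a'})^4 .
\label{pf}
\end{equation}
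The second equality is de Bruijn's identity~\cite{deBruijn}. We set $\Pf_0=1$ and $\Pf_{-1}=0$. In this notation, the results of Refs.~\cite{WG1,WG2} for integer $\gamma$ are
\begin{equation}
E^{(1)}_p(t)=e^{-\frac t2\tr\Lambda^{-1}}\big|\Pf_\gamma[w]\big|,\qquad
E^{(2)}_p(t)=e^{-t\tr\Lambda^{-1}}\det\Big[\oint\frac{\dd z}{2\pi\imath}\,z^{i-j-1}e^z\chi(z)\Big]_{i,j=1}^{\gamma}.
\label{integer}
\end{equation}

Now let $\beta=1$ and $\nu=2m$, so that $\gamma=m-1/2$. Assume first that $p$ is even. Put $\lambda=\Lambda/t$, $\bar n=p+1$ and $M=-2\gamma=1-2m$. The gap probability is $\PP(S\ge\lambda^{-1})$, where $S>0$ has density proportional to $\det^\gamma S\,e^{-\tr S/2}$. Shifting $S$ by $\lambda^{-1}$ gives the duality of Ref.~\cite{WG1},
\begin{equation}
E_p^{(1)}(t)=c_{p,m}\,e^{-\frac t2\tr\Lambda^{-1}}\,{\det}^{-\gamma}\lambda\;\,\EE\,{\det}^{-M/2}\big(1+\lambda\Gamma\Gamma\dagg\big),
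\label{dual}
\end{equation}
where $\Gamma$ has size $p\times\bar n$ and $c_{p,m}>0$.

We represent this average by $m+1$ particles $y_0,\dots,y_m$ with charges $q_0=1$ and $q_1=\dots=q_m=-2$. Such mixed charges are familiar from deformed Calogero--Moser systems and supermatrix models~\cite{super}. With the half-integer $b=(\bar n-M-1)/2$, let
\begin{equation}
\rho=\prod_{i<j}(y_i-y_j)^{q_iq_j}\prod_i\big(y_i^be^{-y_i/2}\big)^{q_i},\qquad
\langle\phi\rangle=\frac1{m!}\,\fp\!\int_0^\infty\dd y_0\,\operatorname*{Res}_{y_1=\dots=y_m=0}\rho\,\phi .
\end{equation}
The finite part is the constant term of $\int_\delta^\infty$ as $\delta\to0$. Only half-integer powers of $y_0$ occur at the origin, so total derivatives in any of the variables integrate to zero. We claim that, for $\tau>0$,
\begin{equation}
\Big\langle\prod_{i,l}(1+\tau\lambda_ly_i)^{-q_i/2}\Big\rangle=\langle1\rangle\;\EE\,{\det}^{-M/2}\big(1+\tau\lambda\Gamma\Gamma\dagg\big).
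\label{claim}
\end{equation}

To compare Taylor coefficients, let $P_r=\sum_iq_iy_i^r$, so that $P_0=M$, and let $\phi$ be a polynomial in $P_1,P_2,\dots$. We integrate $\sum_i\partial_i(y_i^{k+1}\rho\phi)$ and use that both charges satisfy $2-q^2=q$. For $k\ge0$ this gives
\begin{equation}
\langle P_{k+1}\phi\rangle=\Big\langle\Big[\sum_{r=0}^kP_rP_{k-r}+(\bar n-M+k)P_k\Big]\phi+2\sum_{r\ge1}rP_{k+r}\frac{\partial\phi}{\partial P_r}\Big\rangle .
\label{loop}
\end{equation}
The recursion lowers the degree. It therefore expresses each moment as $\langle1\rangle$ times a polynomial in $M$ and $\bar n$. The same follows for the Taylor coefficients on the left of Eq.~\eqref{claim}, since the product there is $\exp\sum_{r\ge1}(-\tau)^rP_r\tr\lambda^r/(2r)$. The Taylor coefficients of the expectation on the right are also polynomials in $M$ and $\bar n$, because $\Gamma\Gamma\dagg$ is a sum of $\bar n$ i.i.d.\ matrices.

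It suffices to compare these polynomials at integers $1\le M\le\bar n$. Let $\Gamma'$ be standard Gaussian of size $M\times\bar n$. The eigenvalues of $\Gamma'\Gamma'^\dagger$ have density proportional to $|\rho|$ with $M$ charges equal to one, and so they obey Eq.~\eqref{loop}. Averaging $\exp(-\frac\tau2\tr\Gamma'\Gamma\dagg\lambda\Gamma\Gamma'^\dagger)$ in the two possible orders gives
\[
\EE\prod_l{\det}^{-1/2}(1+\tau\lambda_l\Gamma'\Gamma'^\dagger)=\EE\,{\det}^{-M/2}(1+\tau\lambda\Gamma\Gamma\dagg).
\]
Hence the polynomials agree.

The difference $f(\tau)$ of the two sides of Eq.~\eqref{claim} thus has vanishing Taylor series at zero. Take the residues and remove the finite part by a fixed number of integrations by parts. Then $f$ is a finite sum of polynomials in $\tau$ times integrals of finite products $\prod_j(1+\tau\sigma_j)^{a_j}$. Here $\sigma_j\ge0$, and $\sigma=\max_j\sigma_j$ has an exponential tail under the integrating measure. In the sector $|\arg\tau|\le3\pi/4$, $|\tau|\le1$, we have $|1+\tau\sigma_j|\ge2^{-1/2}$. Cauchy's estimate on discs of radius $1/(2+2\sigma)$ gives $|f^{(k)}(\tau)|\le L^{k+1}(k!)^2$ for some $L$. Hence $|f(\tau)|\le L^{k+1}k!\,|\tau|^k$ for all $k$. By Watson's theorem~\cite{Hardy}, an analytic function with these bounds in a sector of opening larger than $\pi$ vanishes. This proves Eq.~\eqref{claim}.

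Let $\Pf^0_m$ denote Eq.~\eqref{pf} with contours that enclose only the pole at the origin. Equations~\eqref{dual} and \eqref{claim} show that
\begin{equation}
\mathcal J:=\fp\!\int_0^\infty\frac{\dd x}{\sqrt{w(x)}}\,\Pf^0_m\Big[\frac{w(z)}{(z-x)^2}\Big]=c'_{p,m}\,e^{\frac t2\tr\Lambda^{-1}}E^{(1)}_p(t).
\label{J}
\end{equation}
For $x>1$ we may replace $\Pf_m^0$ by $\Pf_m$. For $x<1$ the two differ by residues at $z_a=x$. Because of the factors $(z_a-z_{a'})^4$, at most one variable can sit at this double pole. Therefore
\[
\frac{1}{\sqrt{w(x)}}\,(\Pf_m-\Pf^0_m)\Big[\frac{w(z)}{(z-x)^2}\Big]
=2\frac{\dd}{\dd x}\Big(\sqrt{w(x)}\,\Pf_{m-1}\big[(z-x)^2w(z)\big]\Big).
\]
Taking the finite part over $(0,1)$, we find that $\mathcal J$ equals the expression in braces in Eq.~\eqref{half} below.

That expression is continuous under locally uniform convergence of $\chi$ on $\mathbb C\setminus\{0\}$. Indeed, $w(x)^{-1/2}\le x^\gamma e^{-x/2}$, and the Pfaffian is bounded in $x$, as one sees by moving the contour to $|z|=2$ or $|z|=1/2$. Letting $t\to0$, we can thus compute $c'_{p,m}$ as the value of $\mathcal J$ for $\chi=1$. The matrix in Eq.~\eqref{J} then vanishes for $i+j>2m+1$, and its Pfaffian is $(2m-1)!!\,x^{-2m}$. Hence
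\[
c'_{p,m}=(2m-1)!!\,\fp\!\int_0^\infty x^{-m-1/2}e^{-x/2}\,\dd x=(-1)^m\sqrt{2\pi}.
\]

Odd $p$ follows by adding an eigenvalue $\Lambda_{p+1}\to\infty$ at fixed $\nu$. The condition $S\ge\lambda^{-1}$ becomes a condition on the Schur complement of the last diagonal entry of $S$, and this complement is a Wishart matrix with the same $\nu$~\cite{Muirhead}. We have proved the following.

\begin{theorem}\label{exact}
For $\beta=1$, $\nu=2m\ge0$, and all $p$ and $\Lambda$,
\begin{equation}
E^{(1)}_p(t)=\frac{(-1)^m}{\sqrt{2\pi}}\,e^{-\frac t2\tr\Lambda^{-1}}
\bigg\{\int_0^\infty\frac{\dd x}{\sqrt{w(x)}}\,\Pf_m\Big[\frac{w(z)}{(z-x)^2}\Big]-2\sqrt{w(1)}\,\Pf_{m-1}\big[(z-1)^2w(z)\big]\bigg\}.
\label{half}
\end{equation}
\end{theorem}

The sizes of the Pfaffians do not depend on $p$. In Ref.~\cite{WG2} this case was reduced to a supermatrix integral. Pfaffian formulas of a different form were obtained for $C=1$ in Ref.~\cite{even}.

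We turn to the microscopic limit, still for Gaussian entries. For any $\theta\in[0,\infty)^d$, viewed as a diagonal matrix, let $\mathcal L_\nu(\theta)$ be the law of the spectrum of $\theta^{1/2}S^{-1}\theta^{1/2}$. Here $S=\Gamma\Gamma\dagg$ with $\Gamma$ of size $d\times(d+\nu)$. This extends the earlier definition. By the Schur complement property just used, appending zeros to $\theta$ does not change the law. Write $S^{-1}=d\,U\alpha^{(d)}U\dagg$, with $\alpha^{(d)}$ diagonal and decreasing and $U$ an independent Haar matrix. Then $\mathcal L_\nu(\theta)$ is the law of the spectrum of
\begin{equation}
\mathcal K(\theta)=\sqrt{\alpha^{(d)}}\,\big(d\,U\dagg\theta U\big)\sqrt{\alpha^{(d)}} .
\end{equation}

\begin{lemma}\label{gauss}
$\dBL(\mathcal L_\nu(\theta),\mathcal L_\nu(\theta'))\to0$ as $|\tr(\theta-\theta')|+\|\theta-\theta'\|_2\to0$, uniformly in $d$.
\end{lemma}

\begin{proof}
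The fourth moments of Haar measure give, for Hermitian $\Delta$,
\begin{equation}
\EE\,|d\,(U\dagg\Delta U)_{ij}|^2\le(\tr\Delta)^2+2\|\Delta\|_2^2 .
\label{haar}
\end{equation}
With $\Delta=\theta-\theta'$, the $U$ average of $\|\mathcal K(\theta)-\mathcal K(\theta')\|_2^2$ is at most $(\tr\alpha^{(d)})^2$ times the right side. By the Hoffman--Wielandt inequality, it remains to show that $\tr\alpha^{(d)}$ is tight. Let $v$ be an independent uniform unit vector. Given $S$, the variable $v\dagg S^{-1}v$ has mean $\tr\alpha^{(d)}$. By Eq.~\eqref{haar} and the Paley--Zygmund inequality, it exceeds half this mean with probability at least $1/12$. Its unconditional law is that of $\beta$ divided by a chi-square variable with $\beta(\nu+1)$ degrees of freedom, which does not depend on $d$.
\end{proof}

The last fact also gives $\EE\tr\alpha^{(d)}=\beta/(2\gamma)$ if $\gamma>0$. Adding $r\ge2$ columns to $\Gamma$ and using interlacing, we obtain for every $\nu$
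\begin{equation}
\EE\sum_{j>r}\alpha^{(d)}_j\le\frac1{r-1}.
\label{tail}
\end{equation}
As $d\to\infty$, the $\alpha_j^{(d)}$ converge jointly in law to positive variables $\alpha_j$, the inverse hard-edge eigenvalues of the uncorrelated ensemble~\cite{RR}. They are summable by Eq.~\eqref{tail}.

Every sequence of correlation matrices has a subsequence along which $\theta_l\to\vartheta_l$ for all $l\ge1$. Put $\vartheta_0=1-\sum_{l\ge1}\vartheta_l$. With independent sequences $g_l$ of i.i.d.\ standard Gaussian variables, independent of $\alpha$, define
\begin{equation}
H=\vartheta_0+\sum_{l\ge1}\vartheta_l\,g_lg_l\dagg,\qquad \mathcal K_\vartheta=\sqrt\alpha\,H\sqrt\alpha,\qquad
\chi_\vartheta(z)=e^{u\vartheta_0/4z}\prod_{l\ge1}\Big(1+\frac{u\vartheta_l}{4z}\Big).
\end{equation}
The operator $\mathcal K_\vartheta$ is trace class because $\EE H_{jj}=1$. Let $\mathcal E^{(\beta)}_\vartheta(u)$ be given by Eq.~\eqref{integer} or \eqref{half}, with $\chi_\vartheta$ in place of $\chi$ and $u/4$ in place of $t\tr\Lambda^{-1}$. It is continuous in $u$.

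\begin{theorem}\label{limits}
Fix $\nu$ and $\xi$ as in Theorem~\ref{main}, and let $p\to\infty$.

(a) If $\theta_l\to\vartheta_l$ for all $l$, then $\mu$ converges in law to the spectrum of $\mathcal K_\vartheta$, and $\PP(4x_1\tr\Lambda^{-1}\ge u)\to\mathcal E_\vartheta^{(\beta)}(u)$.

(b) For an arbitrary sequence of correlation matrices, $\mu\to\alpha$ in law if and only if
\begin{equation}
\Lambda_1\tr\Lambda^{-1}\to\infty .
\label{criterion}
\end{equation}
If $\gamma\ne0$, this is also necessary and sufficient for $\mu_1\to\alpha_1$ in law. If $\gamma=0$, then $\mu_1\to\alpha_1$ in law without any condition.
\end{theorem}

\begin{proof}
We treat Gaussian entries. The general case then follows from Theorem~\ref{main}, whose proof uses only the Gaussian case.

(a) Since $\theta_l\le1/l$, we have $\sum_{l\ge1}(\theta_l-\vartheta_l)^2\to0$. Hence $\chi\to\chi_\vartheta$ locally uniformly, which gives the gap probability. The first $r$ columns of $\sqrt p\,U$ can be realized as $\Gamma(\Gamma\dagg\Gamma/p)^{-1/2}$ with $\Gamma$ of size $p\times r$. The leading $r\times r$ block of $p\,U\dagg\theta U$ therefore converges in law to that of $1+\sum_l\vartheta_l(g_lg_l\dagg-1)=H$. By Eqs.~\eqref{haar} and \eqref{tail}, the part of $\mathcal K(\theta)$ outside this block has Hilbert--Schmidt norm tending to zero in probability as $r\to\infty$, uniformly in $p$.

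(b) Equation~\eqref{criterion} means $\theta_1\to0$, and then $H=1$. If it fails, there is a subsequential limit with $\vartheta_1>0$. The $H_{jj}$ are then independent, nondegenerate and of mean one. The inequalities of Hadamard and Jensen give
\[
\EE\,{\det}^{-1}(1+\mathcal K_\vartheta)\ge\EE\prod_j(1+\alpha_jH_{jj})^{-1}>\EE\prod_j(1+\alpha_j)^{-1},
\]
so the limit law is not that of $\alpha$. If $\gamma>0$, then $\EE\alpha_1<\infty$. Since $H_{12}\ne0$, we have $\|\mathcal K_\vartheta\|>\alpha_1H_{11}$ almost surely, and so $\EE\|\mathcal K_\vartheta\|>\EE\alpha_1$. If $\gamma=-1/2$, use Eq.~\eqref{half} with $m=0$ and the strict inequality $\chi_\vartheta(x)<e^{u/4x}$. If $\gamma=0$, Eq.~\eqref{integer} gives $e^{-\beta u/8}$ for every $C$.
\end{proof}

Gaussian limits with finitely many spikes were described through random differential operators in Ref.~\cite{RRspike}. The form of $\mathcal K_\vartheta$ is suggested by the ergodic decomposition of inverse Wishart matrices~\cite{Assiotis}. For $\beta=1$ and $\nu=0$, the variable $H_{11}$ and the condition~\eqref{criterion} also appear in the tail coefficient of Ref.~\cite{Haggblom}.

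We now prove Theorem~\ref{main}. As in Ref.~\cite{TV}, we approximate $Z^{-1}$ by a sample of its rows, to which the central limit theorem applies. To do this with two moments and arbitrary $B$, we need an isotropic law for the resolvent that holds down to a large constant multiple of the microscopic scale. Until further notice $Z$ is square, of size $n\times n$, with columns $z_j$. Let $Z^{(J)}$ be $Z$ with the columns in $J$ set to zero. For an $n\times n$ matrix $Y$ and real $1\le k\le n$, put
\begin{equation}
s_k=k^2/n,\qquad R_k(Y)=(YY\dagg+s_k)^{-1},\qquad Q_k(Y)=s_kR_k(Y).
\end{equation}
For $k\le l$ we have $0<Q_k\le Q_l\le1$ and $Q_l\le(l/k)^2Q_k$. Also $\tr Q_k(Y)=\tr Q_k(Y\dagg)$. Multiplying $Y$ on either side by an orthogonal projection of corank $r$ increases this trace by an amount in $[0,r]$. Multiplication on the right increases $Q_k$ itself. For an isometry $V$, the Schur complement formula reads
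\begin{equation}
\big(V\dagg R_k(Y)V\big)^{-1}=s_k+V\dagg Y\,Q_k\big(Y\dagg(1-VV\dagg)\big)\,Y\dagg V .
\label{schur}
\end{equation}
The next two lemmas are variants of estimates in Ref.~\cite{FP}. We include short proofs.

\begin{lemma}\label{ball}
Let $y$ have i.i.d.\ entries with $\PP(c_1\le|y_1-y_2|\le c_2)\ge c_3$, where $c_1,c_2,c_3>0$. There is $c>0$, depending only on these constants, such that for all vectors $b$ and all $0\le A\le1$,
\[
\PP\big((y+b)\dagg A(y+b)\le c\tr A\big)\le c^{-1}e^{-c\tr A}.
\]
\end{lemma}

\begin{proof}
Let $h$ be the difference of two independent copies of $y$. The square of the probability is at most $\PP(\|A^{1/2}h\|^2\le4c\tr A)$, and we may multiply the $h_i$ by independent random signs. Let $J=\{i:c_1\le|h_i|\le c_2\}$. By Chernoff's bound, $\sum_{i\in J}A_{ii}\ge\frac{c_3}2\tr A$ except with probability $e^{-c_3\tr A/8}$. Given $h$ and the signs outside $J$, the norm is a convex $c_2$-Lipschitz function of the remaining signs. Its mean square is at least $c_1^2\sum_{i\in J}A_{ii}$. By Talagrand's inequality~\cite{Talagrand}, it has Gaussian tails of width $O(c_2)$ around its root mean square. The claim follows for small $c$.
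\end{proof}

We shall use the law of $\xi$, laws of variance at most one with a Gaussian component of variance at least $1/2$, and mixtures of the two. The hypothesis of Lemma~\ref{ball} holds uniformly for all of them. Implied constants in $\lesssim$ may depend on $\xi$, on fixed exponents and on fixed ranks, but never on $n$, $k$ or $B$.

\begin{lemma}\label{count}
There is an absolute $\delta>0$ such that $\PP(\tr Q_k(Z)\le\delta k)\le3e^{-k}$ for $1\le k\le n$.
\end{lemma}

\begin{proof}
Call the event $\Omega$ and let $\delta\le1/4$. By Eq.~\eqref{schur}, $\tr Q_k(Z)=\sum_js_k/(s_k+z_j\dagg Q_k(Z^{(j)})z_j)$. On $\Omega$, at least half of the indices therefore satisfy $z_j\dagg Q_k(Z^{(j)})z_j\ge k/(4\delta)$. Let $m=\lceil k\rceil$ and $J=\{1,\dots,m\}$. The event $\Omega$ is invariant under column permutations. Given $\Omega$, at least $m/4$ such indices thus lie in $J$ with probability at least $1/3$.

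The matrix $A=Q_k(Z^{(J)})$ dominates $Q_k(Z^{(j)})$ for $j\in J$, and $\tr A\le3k$ on $\Omega$. Given $A$ with $\tr A\le3k$, the events $z_j\dagg Az_j\ge k/(4\delta)$, $j\in J$, are independent. Each has probability at most $12\delta$, by Markov's inequality. Hence $\PP(\Omega)\le3\cdot2^m(12\delta)^{m/4}$.
\end{proof}

Using these two estimates on all scales at once gives negative moments of every order.

\begin{lemma}\label{negative}
Let $Y$ be obtained from $Z$ or $Z\dagg$ by multiplying with orthogonal projections. Let $0\le A\le Q_k(Y)$ with $Q_k(Y)-A$ of rank at most $r$, and let $b$ be a vector. These objects may be random. If $y$ is as in Lemma~\ref{ball} and independent of $(Y,A,b)$, then for every $q>0$
\[
\EE\big[s_k+(y+b)\dagg A(y+b)\big]^{-q}\lesssim k^{-q}.
\]
\end{lemma}

\begin{proof}
For $k\le l\le n$ define $A_l=\min\{(l/k)^2A,1\}$ by functional calculus. Interlacing gives $\tr A_l\ge\tr Q_l(Y)-r\ge\tr Q_l(Z)-r$. Since $A\ge(k/l)^2A_l$, Lemmas~\ref{ball} and \ref{count} yield
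\[
\PP\big(s_k+(y+b)\dagg A(y+b)\le ck^2/l\big)\lesssim e^{-cl}
\]
for some $c\in(0,1)$. For $l>n$ this probability is zero, because $s_k=k^2/n$. Now integrate the tail.
\end{proof}

We record two consequences. First, apply Eq.~\eqref{schur} to $Z^{(J)}=Z\Pi$ with $V=e_i$, where $\Pi$ is the projection that removes the coordinates in $J$. The quadratic form in $y=Z\dagg e_i$ has the matrix $Q_k(Y)-(1-\Pi)$, where $Y=\Pi Z\dagg(1-e_ie_i\dagg)$. For bounded $|J|$ we obtain
\begin{equation}
\EE\,\big[Q_k(Z^{(J)})_{ii}\big]^q\lesssim(k/n)^q,\qquad \EE\,\big[\tr Q_k(Z^{(J)})\big]^q\lesssim k^q .
\label{diag}
\end{equation}
The same holds for $Z\dagg$.

Second, let $\Theta\ge0$ be deterministic with $\tr\Theta=1$. Fix a column $j$ and put
\begin{equation}
A=Q_k(Z^{(j)}),\quad K=\frac{A\Theta A}{\tr\Theta A},\quad D(y)=s_k+y\dagg Ay,\quad \kappa(y)=y\dagg Ky,\quad D'=D-\kappa .
\label{column}
\end{equation}
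Then $0\le K\le A$ and $\tr K\le1$. The Sherman--Morrison formula gives
\begin{equation}
R_k(Z)z_j=\frac{Az_j}{D(z_j)},\qquad \tr\Theta Q_k(Z)=\frac{D'(z_j)}{D(z_j)}\,\tr\Theta A .
\label{SM}
\end{equation}
Let $d_i$ be the infimum of $D'(z_j)$ over the value of the $i$th entry of $z_j$. The matrix $A-K$ is a convex combination of matrices $A^{1/2}(1-ff\dagg)A^{1/2}$ with unit vectors $f$, where the weights and the vectors depend only on $Z^{(j)}$. Minimizing a nonnegative form over one coordinate subtracts a further term of rank at most one. Jensen's inequality and Lemma~\ref{negative} with $r=2$ give
\begin{equation}
\EE\,D'(z_j)^{-q}\le\EE\,d_i^{-q}\lesssim k^{-q}.
\label{di}
\end{equation}

Comparison with a Gaussian divisible ensemble is a standard route to universality~\cite{EY}, but it normally requires higher moments. The next lemma replaces moment matching. It says that $\xi$ lies at finite distance, in Zolotarev's metric of order four~\cite{Zolotarev}, from a variable whose variance is almost entirely Gaussian. We identify the scalars with $\mathbb R^\beta$. The covariance matrix of $\xi$ is then nondegenerate. Let $g$ be a centered Gaussian variable with this covariance.

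\begin{lemma}\label{match}
For $0<\eps\le1/2$ there is a centered variable $\zeta$ with $\EE|\zeta|^2=\eps$, independent of $g$, such that $\xi'=\zeta+\sqrt{1-\eps}\,g$ satisfies
\[
|\EE f(\xi)-\EE f(\xi')|\le c_\eps\sup|\nabla^4f|
\]
for all bounded smooth $f$. The constant $c_\eps$ depends only on $\eps$ and the law of $\xi$.
\end{lemma}

\begin{proof}
Let $f_*(x)=\EE f(x+\sqrt{1-\eps}\,g)$. Let $\omega_0$ and $\omega_1$ be the restrictions of the law of $\xi$ to $|x|\le L$ and $|x|>L$. On polynomials of degree at most three, $f\mapsto f_*$ is bijective and $f-f_*$ is affine. We can thus define a linear functional on these polynomials by
\[
\ell(f_*)=\int f\,\dd\omega_0+\int(f-f_*)\,\dd\omega_1 .
\]
For $h$ of degree at most two, $\ell(h)=\EE h(\sqrt\eps\,\xi)-\int h\,\dd\omega_1$. A nonnegative polynomial of degree at most three has degree at most two. For large $L$, the functional $\ell$ is therefore strictly positive on all nonzero nonnegative polynomials in its domain. So it lies in the interior of the closed convex cone generated by the point evaluations, and hence in the convex cone itself. In other words, $\ell$ is integration against a finitely supported positive measure $\pi$.

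Give $\zeta$ the law $\pi+\omega_1$, which has the same mass, mean and covariance as the law of $\sqrt\eps\,\xi$. Then
\[
\EE f(\xi)-\EE f(\xi')=\int f\,\dd\omega_0-\int f_*\,\dd\pi+\int(f-f_*)\,\dd\omega_1 .
\]
The right side vanishes on cubic polynomials, so we may subtract from $f$ its cubic Taylor polynomial at zero. If $\sup|\nabla^4f|=1$, we then have $|f(x)|\lesssim|x|^4$ and $|f(x)-f_*(x)|\lesssim1+|x|^2$. The last bound is integrable with respect to $\omega_1$.
\end{proof}

From now on, limits and tightness are understood in probability, uniformly in the deterministic matrices $\Theta$ or $B$, with $n\to\infty$ taken first. For example, the next statement means that $\lim_k\limsup_n\sup_\Theta\PP(|k\tr\Theta R_k-1|>\delta)=0$ for every $\delta>0$.

\begin{proposition}\label{iso}
Let $\Theta\ge0$ and $\tr\Theta=1$. Then $k\tr\Theta R_k(Z)\to1$ as $n\to\infty$ and then $k\to\infty$.
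\end{proposition}

\begin{proof}
\emph{Step 1: entries $\xi'$.} Write $Z=Z_0+Z_1$, with entries $\zeta$ and $\sqrt{1-\eps}\,g$, respectively. We show that the claim holds in the joint limit $\eps+1/k+k/n\to0$. The law of $Z_1$ is invariant under real orthogonal transformations on both sides. For a real unit vector $v$, the vector $Z_1\dagg v$ thus has i.i.d.\ entries and is independent of $(Z_0,Z_1\dagg(1-vv\dagg))$. Equation~\eqref{schur} and Lemma~\ref{negative} bound the moments of $kv\dagg R_kv$. Splitting into real and imaginary parts, we get for every unit vector $a$
\begin{equation}
\EE\,\big(k\,a\dagg R_k(Z)a\big)^q\lesssim1 .
\label{amom}
\end{equation}

Choose a real $n\times2$ isometry $V$ with $VV\dagg a=a$. Put $\Pi=1-VV\dagg$, $\tilde Q=Q_k(Z\dagg\Pi)$, $h_0=Z_0\dagg V$ and $h_1=Z_1\dagg V$. By Eq.~\eqref{schur},
\begin{equation}
(V\dagg R_k(Z)V)^{-1}=s_k+(h_0+h_1)\dagg\tilde Q\,(h_0+h_1).
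\label{block}
\end{equation}
Since $h_1$ is independent of $\tilde Q$, we have $\EE\|h_1\dagg\tilde Qh_1-(1-\eps)\tr\tilde Q\|_2^2\lesssim\EE\tr\tilde Q\lesssim k$.

To bound the contribution of $h_0$, let $v$ be a real unit vector that depends on $Z_0$. With $Y=\Pi Z(1-vv\dagg)$, Eq.~\eqref{schur} gives
\[
v\dagg\tilde Qv=\frac{s_k}{s_k+(Zv)\dagg\,(Q_k(Y)-VV\dagg)\,Zv}.
\]
The vector $Z_1v$ has i.i.d.\ entries and is independent of $(Z_0,Y)$. Lemma~\ref{negative} yields $\EE\,v\dagg\tilde Qv\lesssim k/n$. We apply this to the directions of the real and imaginary parts of the columns of $h_0$. As $\EE\|h_0\|_2^2=2\eps n$, the Cauchy--Schwarz inequality gives $\EE\|\tilde Q^{1/2}h_0\|_2\lesssim\sqrt{\eps k}$.

Let $N=\tr Q_k(Z)$, so that $|\tr\tilde Q-N|\le2$. The matrix~\eqref{block} differs from $N$ times the identity by $o(k)$ in probability. With Lemma~\ref{count}, this gives $Na\dagg R_ka\to1$. By Eqs.~\eqref{diag} and \eqref{amom}, the convergence also holds in $L^1$, uniformly in $a$. Linearity gives $N\tr\Theta R_k\to1$. For $\Theta=1/n$ this says $(N/k)^2\to1$, and the claim follows.

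\emph{Step 2: comparison.} Let $0\le\Phi\le1$ be smooth, with $\Phi(0)=0$ and $\Phi=1$ outside a given neighborhood of zero. Put $F(Z)=\Phi(\log(k\tr\Theta R_k(Z)))$. By Step 1, it suffices to show for fixed $\eps$ and $\Phi$ that
\begin{equation}
|\EE_\xi F-\EE_{\xi'}F|\lesssim c_\eps\,k^{-1/2}.
\label{compare}
\end{equation}
Following Ref.~\cite{KY}, we interpolate through i.i.d.\ entries which have the law of $\xi$ with probability $\tau$ and that of $\xi'$ otherwise. By Lemma~\ref{match},
\[
\Big|\frac{\dd}{\dd\tau}\EE F\Big|\le c_\eps\sum_{i,j}\EE\sup_{Z_{ij}}|\nabla_{ij}^4F| ,
\]
where $\nabla_{ij}$ acts on the entry $Z_{ij}$.

Fix $j$ and use the notation~\eqref{column}. By Eq.~\eqref{SM}, $F$ depends on the $j$th column through
\[
\psi=\log D'-\log D=-\int_0^1\frac{\kappa}{D_u}\,\dd u,\qquad D_u=D-u\kappa\ge D' .
\]
Derivatives in the $i$th coordinate satisfy
\[
|\nabla D_u|\lesssim\sqrt{A_{ii}D_u},\qquad|\nabla^2D_u|\lesssim A_{ii},\qquad|\nabla\kappa|\lesssim\sqrt{K_{ii}\kappa},\qquad|\nabla^2\kappa|\lesssim K_{ii}.
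\]
The two expressions for $\psi$ therefore give, for $1\le r\le4$,
\begin{equation}
|\nabla^r\psi|\lesssim\Big(\frac{A_{ii}}{D'}\Big)^{r/2}\min\Big\{1,\frac\kappa{D'}+\frac{K_{ii}}{A_{ii}}\Big\}
\lesssim\Big(\frac{A_{ii}}{D'}\Big)^{r/2}\Big(\frac\kappa D+\frac{K_{ii}}{A_{ii}}\Big)^{1/2}.
\label{psi}
\end{equation}
Here we used $\min\{1,\kappa/D'\}\le2\kappa/D$. The last factor is at most $\sqrt2$.

Suppose $y$ differs from $z_j$ only in the $i$th entry. Then $A_{ii}\|y-z_j\|^2\le2D(y)+2D(z_j)$, and so
\[
\kappa(y)\le2\kappa(z_j)+4\frac{K_{ii}}{A_{ii}}\big(D(y)+D(z_j)\big).
\]
Each of $D'(y)$, $D(y)$ and $D(z_j)$ is at least $d_i$. The chain rule and Eq.~\eqref{psi} now yield
\[
\sup_{Z_{ij}}|\nabla_{ij}^4F|\lesssim A_{ii}^{3/2}d_i^{-5/2}\big[A_{ii}\kappa(z_j)+K_{ii}D(z_j)\big]^{1/2}.
\]
By Eqs.~\eqref{diag} and \eqref{di}, $\sum_i\EE A_{ii}^3d_i^{-5}\lesssim(nk)^{-2}$. Averaging first over $z_j$, we also have
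\[
\sum_i\EE\big[A_{ii}\kappa(z_j)+K_{ii}D(z_j)\big]=\EE\big[(s_k+2\tr A)\tr K\big]\lesssim k .
\]
By Cauchy--Schwarz, $\sum_i\EE\sup|\nabla_{ij}^4F|\lesssim n^{-1}k^{-1/2}$. Summing over $j$ proves Eq.~\eqref{compare}.
\end{proof}

Next we descend to the microscopic scale. For an integer $m$, choose an $n\times m$ isometry $V$ with range orthogonal to $z_{m+1},\dots,z_n$, as a measurable function of these columns. Let $G=V\dagg(z_1,\dots,z_m)$. Since $VV\dagg\le Q_1(Z^{(\{1,\dots,m\})})$, Eq.~\eqref{diag} shows that for fixed $m$
\begin{equation}
\EE\max_i\|V\dagg e_i\|^4\lesssim1/n .
\label{deloc}
\end{equation}
Lindeberg's central limit theorem thus applies to $G$, conditionally on $V$.

\begin{lemma}\label{corner}
(a) If $\sigma$ is the smallest singular value of $Z$, then $\lim_{\delta\to0}\limsup_n\PP(\sqrt n\,\sigma\le\delta)=0$.

(b) For fixed $m$, there is an $m\times m$ standard Gaussian matrix $\Gamma$ on an enlarged probability space, independent of $V$, such that $G-\Gamma\to0$ as $n\to\infty$.
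\end{lemma}

\begin{proof}
(a) This is known for real entries~\cite{RT}. We give a proof for both cases, using the distance argument of Ref.~\cite{RV}. Suppose $\sqrt n\,\sigma\le\delta\le1$, and let $u$ be the corresponding unit eigenvector of $Z\dagg Z$. Then $|u_j|^2\le2Q_1(Z\dagg)_{jj}$. By Eq.~\eqref{diag}, $n\sum_j|u_j|^4\le L$ outside an event of probability $O(1/L)$. In that case $|u_j|^2\ge1/(2n)$ for at least $n/(4L)$ indices, by the Paley--Zygmund inequality. Each of these columns is within $\sqrt2\delta$ of the span of the others. For a given column, this has asymptotic probability $O(\delta)$, by the central limit theorem with $m=1$. Markov's inequality bounds the limit superior by $O(1/L+L\delta)$.

(b) It suffices to show that the conditional law of $G$ tends to the standard Gaussian law in probability. The columns of $G$ are conditionally independent with identity covariance. For $\beta=2$ we must check in addition that their pseudo-covariance $\varrho\,V\dagg\bar V$, where $\varrho=\EE\xi^2$, tends to zero.

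Let $\Pi_d$ project onto the orthogonal complement of $z_{d+1},\dots,z_n$. Put $\tau_d=\tr\Pi_d\bar\Pi_d$ if $\Pi_d$ has rank $d$, and $\tau_d=0$ otherwise. Then $\tau_{d-1}\le\tau_d\le d$. If $Z$ is invertible, $\|V\dagg\bar V\|_2^2=\tau_m$. By (a), it remains to prove $\EE\tau_m\to0$.

Condition on $\Pi=\Pi_d$ with $\tau_d>0$. Put $A=\bar\Pi\Pi$, $z=z_d$ and $y=\Pi z$. If $y\neq0$, then $\Pi_{d-1}=\Pi-yy\dagg/\|y\|^2$, and
\begin{equation}
\tau_d-\tau_{d-1}=\frac{2\|Az\|^2}{\|y\|^2}-\frac{|z^TAz|^2}{\|y\|^4}.
\label{decrement}
\end{equation}
We have $\tr A=\|A\|_2^2=\tau_d$ and $\sum_i|A_{ii}|\le\sqrt{d\tau_d}$. Estimate the off-diagonal part of $z^TAz$ in $L^2$, and truncate in the diagonal part. For every $\delta>0$ this gives
\[
\EE|z^TAz-\varrho\tr A|\le\delta\sum_i|A_{ii}|+c_\delta\|A\|_2 .
\]
The analogous bound holds for $z\dagg\Pi z$. Hence, as $d\to\infty$ and uniformly in $n$ and $\Pi$, we have $\|y\|^2/d\to1$ and $|z^TAz|^2/(d\tau_d)\le|\varrho|^2+o(1)$ in probability.

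The variable $\|Az\|^2/\tau_d$ has mean one. It is a convex combination of variables $|v\dagg z|^2$ with $\|v\|=1$. These are uniformly integrable, as one sees by splitting $\xi$ into a bounded centered part and a part of small variance. Since the decrement is always nonnegative, Eq.~\eqref{decrement} shows that its conditional mean is at least $(2-|\varrho|^2-o(1))\tau_d/d$. Thus there is $c>0$ with $\EE\tau_{d-1}\le(1-\frac{1+c}d)\EE\tau_d$ for all large $d$. Starting from $\tau_n=n$, we obtain $\EE\tau_m=O(n^{-c})$.
\end{proof}

By part (a), we may restrict attention to the event that $Z$ is invertible. The first $m$ rows of $Z^{-1}$ form the matrix $G^{-1}V\dagg$. We therefore compare
\begin{equation}
X=(ZZ\dagg)^{-1}\qquad\text{and}\qquad X_m=\frac nm\,V(GG\dagg)^{-1}V\dagg .
\end{equation}

\begin{lemma}\label{sample}
Let $B$ be any deterministic matrix with $n$ rows and $\|B\|_2=1$. Then $\tr B\dagg XB$ is tight. As $n\to\infty$ and then $m\to\infty$, both the trace and the Hilbert--Schmidt norm of $B\dagg(X-X_m)B$ tend to zero.
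\end{lemma}

\begin{proof}
Put $\Theta=BB\dagg$. Tightness follows from $X\le(1+s_k/\sigma^2)R_k(Z)$ with a large fixed $k$, by Proposition~\ref{iso} and Lemma~\ref{corner}(a).

Let $u_j\dagg$ be the rows of $U=Z^{-1}B$, so that $\|U\|_2^2=\tr B\dagg XB$. We have the identity
\[
U=Z\dagg R_1(Z)B+Q_1(Z\dagg)U .
\]
Use the notation~\eqref{column} with $k=1$, evaluated at $z_j$. By Eq.~\eqref{SM}, the $j$th row of the first term has squared norm
\[
\frac{\kappa\tr\Theta A}{D^2}=\frac{\kappa\tr\Theta Q_1(Z)}{DD'}\le\frac{\|U\|_2^2}{nD'} .
\]
The $j$th row of the second term has squared norm at most $Q_1(Z\dagg)_{jj}\|U\|_2^2=\|U\|_2^2/(nD)$. Thus $n\|u_j\|^2\le4\|U\|_2^2/D'$. By Eq.~\eqref{di}, $n\sum_j\|u_j\|^4$ is tight.

Now $B\dagg XB=\sum_{j\le n}u_ju_j\dagg$ and $B\dagg X_mB=\frac nm\sum_{j\le m}u_ju_j\dagg$. The $u_j$ are exchangeable. Given their unordered collection, the first $m$ are a uniform sample without replacement. Both errors therefore have conditional mean square at most $\frac nm\sum_j\|u_j\|^4$.
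\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first prove the second limit in Eq.~\eqref{mainlimit} for $\nu=0$. Let $\Theta=BB\dagg$ and $\Theta'=\frac nmV\dagg\Theta V$, and let $\theta'$ be the spectrum of $\Theta'$. We claim that, as $n\to\infty$ and then $m\to\infty$,
\begin{equation}
\tr\Theta'\to1,\qquad\|\theta'-\theta\|_2\to0 .
\label{profile}
\end{equation}

For fixed $k$ we have
\[
\tr\Theta R_k(Z)=\tr B\dagg XB-k^2\tr\Big[\frac{B\dagg X}{\sqrt n}\Big(1+k^2\frac Xn\Big)^{-1}\frac{XB}{\sqrt n}\Big].
\]
The last trace is a function of the blocks of $\hat B\dagg X\hat B$, where $\hat B=(B,\,n^{-1/2}1_n)$. On bounded sets of nonnegative matrices it is Lipschitz in the Hilbert--Schmidt norm, with a constant independent of the dimension. By Lemma~\ref{sample}, applied to $B$ and to $\hat B/\sqrt2$, we may replace $X$ by $X_m$. The result is
\[
\tr\Theta R_k(Z)-\tr\Theta'\big(GG\dagg+k^2/m\big)^{-1}\to0 .
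\]
The second term contains the resolvent $R_k(G)$ in dimension $m$. We use Lemma~\ref{corner}(b), and apply Proposition~\ref{iso} to $\Gamma$, conditionally on $V$. As $n$, $m$ and $k$ tend to infinity in this order, $k$ times the second term is $(1+o(1))\tr\Theta'$. By Proposition~\ref{iso} for $Z$, $k$ times the first term tends to one. Since $\Theta'$ does not depend on $k$, this proves the first part of Eq.~\eqref{profile}, for every $\Theta\ge0$ of trace one.

For the second part, write $\Theta=\sum_l\theta_la_la_l\dagg$ with orthonormal $a_l$, and put $O_{ll'}=\frac nma_l\dagg VV\dagg a_{l'}$. The first part, applied to rank-one matrices, and polarization give $O_{ll'}\to\delta_{ll'}$, uniformly in $l$ and $l'$. Hence $\sum_l\theta_l(1-O_{ll})_+\to0$ in $L^1$. Together with $\sum_l\theta_lO_{ll}=\tr\Theta'\to1$, this gives $\sum_l\theta_l|O_{ll}-1|\to0$. The matrix $(\sqrt{\theta_l\theta_{l'}}\,O_{ll'})$ has spectrum $\theta'$, so the Hoffman--Wielandt inequality gives
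\[
\|\theta'-\theta\|_2^2\le\sum_{l,l'}\theta_l\theta_{l'}|O_{ll'}-\delta_{ll'}|^2 .
\]
The terms with $O_{ll},O_{l'l'}\le2$ have bounded factors $|O_{ll'}-\delta_{ll'}|^2$, and so their sum tends to zero in $L^1$. In the remaining terms, $|O_{ll'}-\delta_{ll'}|^2\le O_{ll}O_{l'l'}$. Their sum is at most $4\tr\Theta'\sum_l\theta_l|O_{ll}-1|$. This proves Eq.~\eqref{profile}.

By Lemma~\ref{sample}, $\mu$ is close in $\ell^2$ to the spectrum of $B\dagg X_mB$, which is that of $\Theta'^{1/2}(GG\dagg)^{-1}\Theta'^{1/2}$. Replacing $G$ by $\Gamma$ changes this spectrum by at most $\tr\Theta'\,\|(GG\dagg)^{-1}-(\Gamma\Gamma\dagg)^{-1}\|_2$, which tends to zero. After the replacement, its conditional law given $V$ is $\mathcal L_0(\theta')$. Lemma~\ref{gauss} and Eq.~\eqref{profile} complete the case $\nu=0$.

For $\nu>0$, complete $Z$ to a square matrix $\hat Z$ by adding $\nu$ independent rows $Z'$. Put
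\[
U=\hat Z^{-1}\binom B0,\qquad U'=\hat Z^{-1}\binom0{1_\nu},\qquad A=UU\dagg,\qquad A_L=A+L^2U'U'^\dagger .
\]
For fixed $L$, the square case applies to the spectrum of $A_L$, with a fixed multiple of $\mathrm{diag}(B,L1_\nu)$ in place of $B$. Let $\Pi$ project onto $\ker Z$, which is the range of $U'$. Then $\mu$ is the spectrum of $(1-\Pi)A(1-\Pi)$. From $Z'U'=1_\nu$ we get $U'U'^\dagger\ge\Pi/\|Z'\Pi\|^2$. If $L^2\ge\|Z'\Pi\|^2(\|A\|+\|A\|^2/\delta)$, it follows that
\[
A_L\ge(1-\Pi)A(1-\Pi)+\|A\|\,\Pi-\delta .
\]
By this bound and interlacing, the $(\nu+j)$th largest eigenvalue of $A_L$ lies in $[\mu_j-\delta,\mu_j]$. The spectrum of $A_L$ without its first $\nu$ terms is then within $\sqrt{\delta\tr A}$ of $\mu$ in $\ell^2$. Now $\tr A$ is tight by Lemma~\ref{sample}, and $\|Z'\Pi\|_2^2$ has conditional mean $\nu^2$ when $Z$ has full rank. The approximation therefore becomes exact as $L\to\infty$, uniformly in $B$. It holds for Gaussian entries as well. This proves the second limit in Eq.~\eqref{mainlimit}.

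For the first limit, take any sequence of matrices $T$ and pass to a subsequence with $\theta_l\to\vartheta_l$. We use the Gaussian case of Theorem~\ref{limits}(a) and the limit just proved. For both entry laws, $4x_1\tr\Lambda^{-1}$ converges in law to $4/\|\mathcal K_\vartheta\|$. The distribution function $1-\mathcal E^{(\beta)}_\vartheta$ of this variable is continuous, so the distribution functions converge uniformly.
\end{proof}

For example, let $\xi$ be real, $\nu=0$, and assume Eq.~\eqref{criterion}. Then Eq.~\eqref{half} gives
\begin{equation}
\PP\big(x_1\tr\Lambda^{-1}\ge v\big)\to e^{-v/2-\sqrt v}.
\end{equation}
This is Edelman's law~\cite{Edelman}, now under the sole moment assumption~\eqref{xi}. Unlike the result of Ref.~\cite{TV}, ours comes without a rate of convergence.

It remains to show that the rectangularity has to be bounded.

\begin{proposition}
For every unbounded sequence $\nu_p$ there is a real $\xi$ satisfying Eq.~\eqref{xi} for which the first limit in Eq.~\eqref{mainlimit} fails with $n=p+\nu_p$, already for $T=1$.
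\end{proposition}

\begin{proof}
Pass to a subsequence with $\nu_p\to\infty$. For Gaussian entries, the negative logarithm of the density of the ordered eigenvalues has Hessian at least $\mathrm{diag}(\gamma/x_i^2)$. The Brascamp--Lieb variance inequality~\cite{BL} gives $\operatorname{Var}\log x_1\le1/\gamma$. Hence $x_1/t_p\to1$ in probability for some deterministic $t_p$.

Suppose that the limit held for every $\xi$. Then $x_1/t_p\to v$ for every centered entry law of variance $v>0$. We construct $\xi=\sum_{j\ge0}\zeta_j$ from independent symmetric variables of variance $2^{-j-1}$, starting with a Gaussian $\zeta_0$. Given $\zeta_0,\dots,\zeta_j$, consider the event $x_1\le(1-2^{-j-2})t_p$. Choose $p=p_j>p_{j-1}$ so large that this event has probability at least $0.9$ for entries $\zeta_0+\dots+\zeta_j$, and at most $0.1$ for standard Gaussian entries. Then choose $\zeta_{j+1}$ with
\[
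\PP(\zeta_{j+1}\ne0)\le\frac{2^{-j-1}}{10\max_{i\le j}p_i(p_i+\nu_{p_i})}.
\]
In dimension $p_j$, the terms beyond $\zeta_j$ vanish in all matrix entries with probability at least $0.9$. For the entry law $\xi$, the supremum in Eq.~\eqref{mainlimit} is therefore at least $0.7$ for every $p_j$. This is a contradiction.
\end{proof}

To summarize, Eqs.~\eqref{integer} and \eqref{half} give the Gaussian gap probability for every rectangularity and every correlation matrix. For fixed rectangularity, the same formulas hold asymptotically for all centered i.i.d.\ entries of finite variance, uniformly in the correlations. The microscopic limit depends on $C$ only through the limits of the weights $\theta_l$, and the joint statistics are those of the uncorrelated ensemble exactly under the condition~\eqref{criterion}. Higher moments are avoided by keeping the tail of the entry law in the comparison ensemble and smoothing it, which costs only a second moment. It would be interesting to know whether this device also gives other local statistics under finite variance.

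\begin{thebibliography}{99}
\bibitem{Muirhead} R. J. Muirhead, \emph{Aspects of Multivariate Statistical Theory} (Wiley, New York, 1982).
\bibitem{WG1} T. Wirtz and T. Guhr, Phys. Rev. Lett. \textbf{111}, 094101 (2013), arXiv:1306.4790.
\bibitem{WG2} T. Wirtz and T. Guhr, J. Phys. A \textbf{47}, 075004 (2014), arXiv:1310.2467.
\bibitem{HHN} W. Hachem, A. Hardy, and J. Najim, arXiv:1409.7548 and arXiv:1507.06013.
\bibitem{TV} T. Tao and V. Vu, Geom. Funct. Anal. \textbf{20}, 260 (2010), arXiv:0903.0614.
\bibitem{Edelman} A. Edelman, SIAM J. Matrix Anal. Appl. \textbf{9}, 543 (1988).
\bibitem{RT} E. Rebrova and K. Tikhomirov, Israel J. Math. \textbf{227}, 507 (2018); K. Tatarko, J. Complexity \textbf{48}, 119 (2018).
\bibitem{FP} M. Fernandez V and A. R. Polavarapu, \emph{Intermediate singular values of random matrices under second-moment and anti-concentration assumptions}, arXiv:2608.30722.
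\bibitem{Louvaris} M. Louvaris, arXiv:2204.06399.
\bibitem{LP} B. Letwin and A. R. Polavarapu, \emph{On the smallest singular value of the product of random and deterministic matrices}, arXiv:2607.06785.
\bibitem{Haggblom} C. E. H\"aggblom, \emph{Ultra-hard-edge universality under deterministic preconditioning}, arXiv:2610.31143.
\bibitem{deBruijn} N. G. de Bruijn, J. Indian Math. Soc. \textbf{19}, 133 (1955).
\bibitem{super} A. N. Sergeev and A. P. Veselov, Commun. Math. Phys. \textbf{245}, 249 (2004); P. Desrosiers and B. Eynard, J. Math. Phys. \textbf{51}, 123304 (2010).
\bibitem{Hardy} G. H. Hardy, \emph{Divergent Series} (Clarendon Press, Oxford, 1949), Sec.~8.11.
\bibitem{even} G. Akemann, T. Guhr, M. Kieburg, R. Wegner, and T. Wirtz, Phys. Rev. Lett. \textbf{113}, 250201 (2014); T. Wirtz, G. Akemann, T. Guhr, M. Kieburg, and R. Wegner, J. Phys. A \textbf{48}, 245202 (2015).
\bibitem{RR} J. A. Ram\'irez and B. Rider, Commun. Math. Phys. \textbf{288}, 887 (2009), arXiv:0803.2043.
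\bibitem{RRspike} J. A. Ram\'irez and B. Rider, \emph{Spiking the random matrix hard edge}, arXiv:1506.04988.
\bibitem{Assiotis} T. Assiotis, arXiv:1901.03117.
\bibitem{Talagrand} M. Talagrand, Ann. Probab. \textbf{24}, 1 (1996), Theorem~6.6.
\bibitem{EY} L. Erd\H{o}s and H.-T. Yau, \emph{A Dynamical Approach to Random Matrix Theory} (AMS, Providence, 2017).
\bibitem{Zolotarev} V. M. Zolotarev, \emph{Modern Theory of Summation of Random Variables} (VSP, Utrecht, 1997).
\bibitem{KY} A. Knowles and J. Yin, Probab. Theory Relat. Fields \textbf{169}, 257 (2017).
\bibitem{RV} M. Rudelson and R. Vershynin, Adv. Math. \textbf{218}, 600 (2008).
\bibitem{BL} H. J. Brascamp and E. H. Lieb, J. Funct. Anal. \textbf{22}, 366 (1976), Theorem~4.1.
\end{thebibliography}

\end{document}
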